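\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand\QQ{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\Aff{\mathbb{A}}
\newcommand\Gm{\mathbb{G}_m}
\newcommand\TT{\mathbb{T}}
\newcommand\cP{\mathcal{P}}
\newcommand\cF{\mathcal{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\cL{\mathcal{L}}
\newcommand\bS{\mathbf{S}}
\newcommand\Th{\mathbf{Th}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Lk}{Lk}
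\DeclareMathOperator{\NS}{NS}

\title{Formal Manifold Structures on Arbitrary Smooth Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sullivan claimed in 1970 that smooth varieties of characteristic $p$ are $l$-adic formal manifolds for $l\neq p$, and that the Galois symmetry of these structures is abelian. Hu and Zhang established both claims for projective varieties of dimension at least $3$ that are $l$-adically equivalent to simply-connected finite complexes. We prove both claims for every smooth variety; a non-proper variety becomes a formal manifold with boundary. Our structure is stably almost complex and depends only on a basis of $\ZZ_l(1)$. We also show that the varieties treated by Hu and Zhang are $l$-adically equivalent to closed manifolds when their dimension is odd, and that this fails in every even dimension at least $4$, in every odd characteristic.
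\end{abstract}

\maketitle

\section*{Introduction}

Sullivan's proof of the Adams conjecture \cite{Su74} turns the Galois symmetry of Grassmannians into a statement about sphere bundles. In his ICM report \cite{Su70} he applies the same idea to manifolds. He claims that a smooth variety of characteristic $p$ has an underlying ``$l$-adic formal manifold'' for each prime $l\neq p$, and that such structures carry an abelianized Galois symmetry. Hu and Zhang \cite{HZ25} gave these claims a precise form and proved them for a class of projective varieties. We prove them for all smooth varieties.

There are three parts. We first construct the formal manifold structure. We then compute the Galois action on it. Finally we ask when ``formal manifold'' can be improved to ``closed manifold''.

\medskip
\textbf{$l$-adic Formal Manifolds.}

A closed manifold satisfies Poincar\'e duality, so it has a Spivak normal fibration, and its normal bundle is a lifting of this fibration to $BSTOP$. Following \cite{HZ25}, an $l$-adic formal manifold is an $l$-adic homotopy type with the same data. We call the structure \emph{unitary} if a lifting to $BU$ is given.

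Write $\Pi X$ for the $l$-profinite completion of the \'etale homotopy type of $X$. In \cite[Theorem 0.4]{HZ25}, a formal manifold structure is constructed on $\Pi X$ under four hypotheses on the smooth variety $X$: it is projective, its dimension is at least $3$, its pro-$l$ fundamental group is trivial, and $\Pi X$ admits an $l$-local lifting. The last two provide a simply-connected finite complex, on which the construction takes place. The lifting hypothesis is a real restriction. Hu and Wang \cite{HW26} proved that it holds exactly when the ring $H^*(X;\QQ_l)$ is defined over $\QQ$, and Hu and Zhang \cite{HZ26} found a simply-connected projective variety for which it fails.

Our first result removes all four hypotheses. Here $\partial X$ is the homotopy type of $X$ at infinity (Section \ref{sec:boundary}). It is empty when $X$ is proper.

\begin{theorem}[\textbf{Formal Manifold Structures}, Theorem \ref{thm:existence}]\label{intro:existence}
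Let $X$ be a smooth variety of dimension $d$ over a separably closed field $k$ of characteristic $p\geq0$. Let $l\neq p$, and let $\zeta$ be a basis of $\ZZ_l(1)$ over $k$. Then $(\Pi X,\partial X)$ carries a canonical unitary $l$-adic formal manifold structure $s(X,\zeta)$ of dimension $2d$. It is compatible with extension of $k$. If $X$ is proper and lifts to characteristic zero, it agrees with the structure of the underlying complex manifold of the lifting.
\end{theorem}

No resolution of singularities is used. The condition $l\neq p$ is necessary, since $H^{2d}(X;\FF_p)=0$ for proper $X$ with $d>0$. Moreover, the embeddings into $\CC$ that are fixed in \cite{HZ25} matter for our structure only through $\zeta$.

The construction of \cite{HZ25} rests on Joshua's Spanier--Whitehead duality \cite{Jo86}, which starts from a projective embedding; see also \cite{CJ20}. We start from the diagonal instead, as in the classical treatment of Atiyah duality \cite{At61,DP80}, and we deform to the normal bundle as Morel and Voevodsky do \cite{MV99}. Motivic analogues of the resulting duality are known \cite{Ay07}, and a stable motivic homotopy type at infinity is studied in \cite{DDO21}. To do without a finite complex, we work with Thom spectra over arbitrary $l$-profinite spaces.

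\medskip
\textbf{Galois Symmetry.}

Let $\bS_U(Y,\partial Y)$ and $\bS_{TOP}(Y,\partial Y)$ be the sets of unitary and of topological formal manifold structures on a Poincar\'e pair. Let $\chi:\Aut(k)\to\ZZ_l^\times$ be the cyclotomic character. An automorphism $\sigma$ of $k$ gives a conjugate variety $X^\sigma$ and an isomorphism of schemes $\sigma:X^\sigma\to X$.

\begin{theorem}[\textbf{Galois Symmetry}, Theorem \ref{thm:galois}]\label{intro:galois}
The group $\ZZ_l^\times$ acts naturally on $\bS_U$ and $\bS_{TOP}$ of every Poincar\'e pair, compatibly with the map $\bS_U\to\bS_{TOP}$. For every smooth variety $X$ over $k$ and every $\sigma\in\Aut(k)$,
\[
\sigma_*\,s(X^\sigma,\zeta)=\chi(\sigma)\cdot s(X,\zeta)\qquad\text{in }\bS_U(\Pi X,\partial X).
\]
\end{theorem}

For topological structures, this is due to Hu \cite{Hu23} for simply-connected proper complex varieties of dimension at least $3$, and to Hu and Zhang \cite[Theorem 0.6]{HZ25} under the four hypotheses above. Our action on $\bS_{TOP}$ is given by their formulas. Theorem \ref{intro:galois} shows that the symmetry is already abelian on unitary structures, and hence on smooth ones (see Corollary \ref{cor:diffeo}).

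The point is that Sullivan's solution of the Adams conjecture, which is built from a field automorphism, depends up to homotopy only on the cyclotomic character of that automorphism (Lemma \ref{lem:rigid}). We prove this by restricting to the normalizer of a maximal torus, a device taken from Becker and Gottlieb \cite{BG75}.

\medskip
\textbf{Closed Manifolds.}

The example of \cite{HZ26} shows that the word ``formal'' cannot be dropped from Theorem \ref{intro:existence}. One may still hope to drop it under the hypotheses of \cite{HZ25}. The answer depends on the dimension.

\begin{theorem}[\textbf{Realization}, Theorem \ref{thm:realization}]\label{intro:realization}
Consider smooth proper varieties $X$ of dimension $d$ with trivial pro-$l$ fundamental group.
\begin{enumerate}
\item If $d$ is odd, $\Pi X$ is the completion of a closed simply-connected topological manifold if and only if it admits an $l$-local lifting.
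\item If $d=2$, it is always the completion of such a manifold.
\item For every odd $p$ and every even $d\geq4$, there is a simply-connected projective $X$ over $\overline{\FF}_p$ such that, for all $l\neq p$, $\Pi X$ admits an $l$-local lifting but is not the completion of a closed oriented manifold.
\end{enumerate}
\end{theorem}

Item (1) follows from Theorem \ref{intro:existence} by local surgery \cite{TW79}. Item (2) rests on the discriminant of $H^2$ (Lemma \ref{lem:disc}). The middle $l$-adic lattice of a projective variety is studied in the recent preprint \cite{Sig26}, and we claim no priority for that lemma or for item (2); we give a proof for completeness. Item (3) uses Voisin's method of recording subvarieties in a cohomology ring by blowing them up \cite{Vo04}, with the labelling by multiplicities used in \cite{HZ26}. The obstruction is a Witt class at $p$.

We do not assert that the manifolds in (1) and (2) realize the particular structure $s(X,\zeta)$, and we do not decide (3) for $p=2$.

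\subsection*{Terminologies and Notations}
\begin{itemize}
\item The prime $l$ is invertible on all schemes whose homotopy types are taken. A variety is an integral separated scheme of finite type over a separably closed field. Homology and cohomology have coefficients in $\FF_l$ unless others are shown. Limits and colimits are homotopical.
\item $\cP$ is the $\infty$-category of $l$-profinite spaces, that is, pro-objects in spaces with finitely many components and finitely many nonzero homotopy groups, all finite $l$-groups. The completion of a space $T$ is $\widehat T\in\cP$. A map in $\cP$ is an equivalence if and only if it is an isomorphism on $H^*$ \cite{Mo96}, \cite[\S3]{Lu11}. An object is of \emph{finite type} if each $H^q$ is finite. A \emph{pair} $(Y,Y')$ is any map $Y'\to Y$.
\item For a scheme or algebraic stack $X$, the object $\Pi X\in\cP$ corepresents $K\mapsto\Gamma(X_{\text{\'et}},K)$. Thus $H^*(\Pi X)$ is \'etale cohomology, and $\Pi$ preserves colimits of \'etale sheaves. We use freely the basic theorems of \cite{SGA4,SGA45}: finiteness, base change, K\"unneth, purity, duality, and comparison over $\CC$.
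\item $BU$, $BSO$, $BSTOP$ and $BSG$ denote the completions of the usual classifying spaces. The fibres of the maps $J$ from the first three to $BSG$ are $G/U$, $G/O$ and $G/TOP$. All are infinite loop spaces under Whitney sum, written additively. Stable bundles and spherical fibrations have virtual rank zero.
\item Spectra, including the spheres $S^n$, are $l$-complete, and so are smash products. $T^\xi$ is the Thom spectrum of $\xi$ over an ordinary space $T$. Homology detects equivalences of bounded below spectra. Such a spectrum with finite total homology is built from finitely many spheres, so it is dualizable.
\item $\psi^a_H$ multiplies cohomology classes of degree $2i$ by $a^i$.
\end{itemize}

\section{$l$-adic Poincar\'e Pairs and Formal Manifolds}

In this section we extend the uniqueness of the Spivak fibration, and the notion of formal manifold, from simply-connected finite complexes to pairs in $\cP$.

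\subsection{Thom Spectra}\;

Let $\cF$ consist of the spaces with finitely many components whose homotopy groups are finite $l$-groups, possibly infinitely many of them nonzero. Postnikov towers embed $\cF$ in $\cP$ as a full subcategory closed under finite limits. It contains $BSG$.

\begin{definition}
For $\xi:Y\to BSG$ in $\cP$, the \textbf{Thom spectrum} is
\[
M(Y;\xi)=\varprojlim K^{\xi_K},
\]
where the limit runs over all factorizations $Y\to K\xrightarrow{\xi_K}BSG$ of $\xi$ with $K\in\cF$. For a pair, $M(Y,Y';\xi)$ is the cofibre of $M(Y';\xi)\to M(Y;\xi)$.
\end{definition}

This is an ordinary spectrum, functorial in $(Y,\xi)$. We omit $\Pi$ inside $M$.

\begin{lemma}\label{lem:thom}
Let $Y,Y'$ be of finite type, and put $M=M(Y;\xi)$.
\begin{enumerate}
\item $M$ is connective, and there is a natural Thom isomorphism $H^*(M)\cong H^*(Y)$.
\item If $Y=\widehat T$, then $M\simeq T^\xi$. In general $M(Y\times Y';\xi\boxplus\xi')\simeq M(Y;\xi)\wedge M(Y';\xi')$.
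\item If $Y$ is connected, then $\pi_0M=\ZZ_l$, so a map $M\to S^0$ has a degree. The space of maps of degree one is naturally equivalent to the space of null homotopies of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The category of factorizations has finite limits, so it is cofiltered. Every class in $H^q(Y)$ comes from the stage $BSG\times K(\FF_l,q)$. A class on a stage $K$ that vanishes on $Y$ vanishes on the fibre of $K\to K(\FF_l,q)$, which is another stage. Hence $\varinjlim H^*(K)=H^*(Y)$.

Homotopy groups commute with cofiltered limits of spectra with finite homotopy groups, because such a limit is the Brown--Comenetz dual of the colimit of the duals. Apply this to the spectra $E\wedge K^{\xi_K}$, with $E$ a finite $l$-torsion spectrum. Their limit is $E\wedge M$. The case $E=S^0/l$ shows that $M$ is connective. Letting $E$ approximate $H\FF_l$ through higher and higher degrees gives $H_*(M)=\varprojlim H_*(K^{\xi_K})=\varprojlim H_*(K)$. Now dualize.

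(2) By the same computation, the natural maps $T^\xi\to M$ and
\[
M(Y\times Y';\xi\boxplus\xi')\longrightarrow\varprojlim_{K,K'}K^{\xi_K}\wedge (K')^{\xi'_{K'}}\longleftarrow M(Y;\xi)\wedge M(Y';\xi')
\]
are homology isomorphisms.

(3) We may restrict to connected $K$. The $\ZZ_l$-module $\pi_0M$ is cyclic by (1), and the fibre over a point of $Y$ maps to a generator of $\pi_0K^{\xi_K}=\ZZ_l$. So $\pi_0M=\ZZ_l$.

Fix $n$. A map $K^{\xi_K}\to\tau_{\leq n}S^0$ of degree one is a section of the bundle with fibre $\tau_{\leq n}SG$ associated with $\xi_K$. Equivalently, it is a null homotopy of $K\to\tau_{\leq n+1}BSG$. Take the colimit over $K$. On one side we get the null homotopies of $Y\to\tau_{\leq n+1}BSG$. On the other we get the maps $M\to\tau_{\leq n}S^0$ of degree one. Indeed, these are the liftings of the Thom class $M\to H\ZZ_l$ through a finite tower whose fibres are shifts of $H\FF_l$, and $H^*(M)=\varinjlim H^*(K^{\xi_K})$. Finally take the limit over $n$.
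\end{proof}

\subsection{The Spivak Fibration}

\begin{definition}
A \textbf{Poincar\'e pair of dimension $m$} is a pair $(Y,\partial Y)$ in $\cP$, with $Y$ connected and with $H^*(Y)$ and $H^*(\partial Y)$ finite, such that $H^m(Y,\partial Y)\cong\FF_l$ and the cup products $H^i(Y)\times H^{m-i}(Y,\partial Y)\to H^m(Y,\partial Y)$ are perfect. A \textbf{Spivak datum} on it is a map $\nu:Y\to BSG$ with a class $c\in\pi_mM(Y,\partial Y;\nu)$ whose mod-$l$ Hurewicz image is nonzero.
\end{definition}

Constant coefficients suffice here: $\pi_1Y$ is a pro-$l$ group, so every local system of finite abelian $l$-groups is an iterated extension of copies of $\FF_l$.

\begin{proposition}\label{prop:unique}
Let $(\nu,c)$ and $(\nu',c')$ be Spivak data on a Poincar\'e pair. There are a unique $u\in\ZZ_l^\times$ and a homotopy $\gamma$ from $\nu$ to $\nu'$, unique up to homotopy, such that $c'=u\,\gamma_*c$.
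\end{proposition}

\begin{proof}
We follow the classical argument \cite[I.4]{Br72}. Consider
\[
S^m\xrightarrow{c}M(Y,\partial Y;\nu)\xrightarrow{\mathrm{diag}}M(Y;\nu-\nu')\wedge M(Y,\partial Y;\nu').
\]
Under the Thom isomorphisms, slant product with this class is cap product with a fundamental class. So the map is a duality, and $t\mapsto(t\wedge1)\circ\mathrm{diag}\circ c$ is a bijection
\[
[M(Y;\nu-\nu'),S^0]\longrightarrow\pi_mM(Y,\partial Y;\nu').
\]
The class attached to $t$ has $\deg t$ times the Hurewicz image of $c$. Hence $c'$ corresponds to a map of unit degree, which is uniquely of the form $ut$ with $\deg t=1$. By Lemma \ref{lem:thom}(3), such classes $t$ correspond bijectively to classes of homotopies $\gamma$ from $\nu$ to $\nu'$. The equality $(t\wedge1)\circ\mathrm{diag}=\gamma_*$ holds over each stage $K$, and therefore in the limit.
\end{proof}

\begin{definition}\label{def:structure}
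Let $B$ be $BU$, $BSO$ or $BSTOP$. A unitary, smooth or topological \textbf{$l$-adic formal manifold structure} on a Poincar\'e pair is a map $\eta:Y\to B$ with a class $c$ such that $(J\eta,c)$ is a Spivak datum. Structures are taken up to homotopy of $\eta$ and multiplication of $c$ by $\ZZ_l^\times$. They form the \textbf{normal structure sets} $\bS_U$, $\bS_O$ and $\bS_{TOP}$ of the pair.
\end{definition}

By Proposition \ref{prop:unique}, these are the sets of homotopy classes of liftings of the Spivak fibration to $B$. When nonempty, they are torsors under $[Y,G/U]$, $[Y,G/O]$ and $[Y,G/TOP]$. So for the completion of a simply-connected finite complex, $\bS_{TOP}$ is the normal structure set of \cite{HZ25}. As there, no condition on surgery obstructions is imposed. Any equivalence of pairs $h$ induces a bijection $h_*$ of structure sets.

\section{The Universal Vector Bundle}

A vector bundle in characteristic $p$ must be given a classifying map to $BU$, together with an identification of its sphere bundle. We show that a basis of $\ZZ_l(1)$ determines these data.

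\subsection{Thom Data}\;

Let $V$ be a vector bundle of rank $r\geq1$ on a connected scheme or stack with cohomology of finite type. Let $V^\circ$ be the complement of the zero section.

\begin{definition}
A \textbf{Thom datum} on $V$ is a map $\eta:\Pi V\to BU$ with a map $u:M(V,V^\circ;J\eta)\to S^{2r}$ that is nonzero on $H^{2r}$. Let $\Th(V)$ be the set of Thom data, up to homotopy and multiplication of $u$ by $\ZZ_l^\times$.
\end{definition}

Thom data pull back along maps of bundles. The definition also applies to a complex vector bundle on a connected CW complex $T$ of finite type. In that case $M(V,V^\circ;J\eta)=\Sigma^{2r}T^{J(V+\eta)}$. After scaling to degree one, $u$ is a null homotopy of $J(V+\eta)$. Hence, naturally in $T$,
\begin{equation}\label{eq:thomdata}
\Th(V)=[\widehat T,G/U].
\end{equation}
The zero element is the \emph{tautological} datum, which has $\eta=-V$.

A \emph{base} is a separably closed field or a strictly henselian discrete valuation ring, in which $l$ is invertible. Every ring homomorphism between bases identifies their groups $\ZZ_l(1)$. Let $\zeta_0=(e^{2\pi i/l^n})_n$ be the standard basis over $\CC$. Let $\cV_r=[\Aff^r/GL_r]$ be the universal bundle on $BGL_r$. The comparison theorem, applied to bar constructions, identifies $(\Pi\cV_{r,\CC},\Pi\cV_{r,\CC}^\circ)$ with the completion of the universal disc and sphere bundles over $BU(r)$.

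\begin{theorem}\label{thm:universal}
There is a unique family of elements $f_r(R,\zeta)\in\Th(\cV_{r,R})$, indexed by bases $R$ and bases $\zeta$ of $\ZZ_l(1)$ over $R$, such that
\begin{enumerate}
\item every homomorphism $R\to R'$ taking $\zeta$ to $\zeta'$ takes $f_r(R,\zeta)$ to $f_r(R',\zeta')$;
\item $f_r(\CC,\zeta_0)$ is the tautological datum.
\end{enumerate}
The map $\eta$ of $f_r(R,\zeta)$ has Chern classes $c_i(-\cV_r)/\zeta^i\in H^{2i}(BGL_{r,R};\ZZ_l)$.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:universal}}\;

Call a stack $\mathcal X$ over $\ZZ$ \emph{constant} if $\Pi\mathcal X_{R'}\to\Pi\mathcal X_R$ is an equivalence for every homomorphism of bases. Let $\TT=\Gm^r$ and $N=\TT\rtimes\Sigma_r\subset GL_r$. For $S\subset\{1,\dots,r\}$, let $U_S\subset\Aff^r$ be the open set where the coordinates in $S$ are invertible. The stacks $\cV_r$, $\cV_r^\circ$ and $[U_S/\TT]$ are constant. Indeed, by homotopy invariance they have the cohomology of $BGL_r$, $BGL_{r-1}$ and $B\Gm^{r-|S|}$, which over any base is polynomial in Chern classes.

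A \emph{chain} from $(R,\zeta)$ to $(R',\zeta')$ is a finite zigzag of homomorphisms of bases that carries $\zeta$ to $\zeta'$. It gives equivalences $\Pi\mathcal X_R\simeq\Pi\mathcal X_{R'}$, natural in the constant stack $\mathcal X$. So it transports Thom data on $\cV_r$.

\begin{lemma}\label{lem:rigid}
A chain from $(\CC,\zeta_0)$ to itself acts trivially on $\Th(\cV_{r,\CC})$.
\end{lemma}

\begin{proof}
Let $g$ be the natural automorphism of $\mathcal X\mapsto\Pi\mathcal X_\CC$ given by the chain. Let $\mathcal C$ be the category whose objects are the subsets $S$, and whose morphisms $S\to S'$ are the permutations $w$ with $w(S)\supset S'$. Then $S\mapsto[U_S/\TT]$ is a diagram of constant stacks indexed by $\mathcal C$. It is a diagram of pointed stacks, the base point being $(1,\dots,1)$. By Zariski descent and passage to the quotient by $\Sigma_r$, its colimit is $\mathcal W=[\Aff^r/N]$, and its colimit over the nonempty subsets is $\mathcal W^\circ$. In particular these two stacks are constant.

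Each $\Pi[U_S/\TT]_\CC$ is the completion of a product of copies of $K(\ZZ,2)$. Spaces of pointed maps between such objects are discrete, and a pointed map is determined by its effect on $H^2(-;\ZZ_l)$. So the pointed diagram takes values in an ordinary category. The groups $H^2([U_S/\TT]_\CC;\ZZ_l)$ are generated by classes $c_1/\zeta_0$ of characters of $\TT$, and $g$ fixes these classes. Therefore $g$ is homotopic to the identity as an automorphism of the whole diagram. Taking colimits, $g$ is homotopic to the identity of the pair $(\Pi\mathcal W_\CC,\Pi\mathcal W^\circ_\CC)$. Hence it acts trivially on $\Th(\mathcal W_\CC)$.

The restriction $\Th(\cV_{r,\CC})\to\Th(\mathcal W_\CC)$ commutes with $g$, so it remains to see that it is injective. By \eqref{eq:thomdata} it is the map
\[
[BU(r),G/U]\longrightarrow[BN_c,G/U],\qquad N_c=U(1)^r\rtimes\Sigma_r.
\]
The manifold $U(r)/N_c$ has Euler characteristic $1$. So the transfer \cite{BG75}, followed by the projection, is a self-map of $\Sigma^\infty BU(r)_+$ that is the identity on homology. It is therefore an equivalence. Since $G/U$ is an infinite loop space, the restriction is injective.
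\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Every base receives a homomorphism from $\overline\QQ$ or from a strict henselization of some $\ZZ_{(p)}$, and these rings embed in $\CC$. The group $\Aut(\CC)$ acts transitively on the bases of $\ZZ_l(1)$. So every $(R,\zeta)$ is joined to $(\CC,\zeta_0)$ by a chain. Define $f_r(R,\zeta)$ by transporting the tautological datum. By Lemma \ref{lem:rigid}, the result does not depend on the chain. This gives (1), (2) and uniqueness. The formula for the Chern classes holds for $(\CC,\zeta_0)$ and is preserved by transport.
\end{proof}

\section{$l$-adic Manifold Structures on Smooth Varieties}

The following is the precise form of Theorem \ref{intro:existence}.

\begin{theorem}\label{thm:existence}
Let $X$ be a smooth variety of dimension $d$ over $k$, and let $\zeta$ be a basis of $\ZZ_l(1)$. Then $(\Pi X,\partial X)$ is a Poincar\'e pair of dimension $2d$. It has a canonical structure $s(X,\zeta)\in\bS_U(\Pi X,\partial X)$, with Chern classes $c_i(-T_X)/\zeta^i$ and with the following properties.
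\begin{enumerate}
\item For any homomorphism $k\to k'$ of separably closed fields taking $\zeta$ to $\zeta'$, the equivalence $(\Pi X_{k'},\partial X_{k'})\to(\Pi X,\partial X)$ takes $s(X_{k'},\zeta')$ to $s(X,\zeta)$.
\item Let $\mathcal X$ be smooth and proper over a strictly henselian discrete valuation ring $R$, with connected fibres, and let $\zeta$ be a basis over $R$. The specialization equivalence identifies the structures of the special and the geometric generic fibre.
\item If $k=\CC$ and $X$ is proper, then $s(X,\zeta_0)$ is the completion of the stable complex normal bundle of $X(\CC)$ with its Pontryagin--Thom class.
\end{enumerate}
\end{theorem}

The case $d=0$ is trivial, so we assume $d\geq1$.

\subsection{The Boundary of a Variety}\label{sec:boundary}\;

Let $i:D\to W$ be a closed immersion with open complement $j:U\to W$. The functor
\[
K\longmapsto\Gamma(D_{\text{\'et}},\,i^*j_*K)
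\]
on $l$-finite spaces preserves finite limits. It is therefore corepresented by an object $\Lk(W,D)\in\cP$, the \emph{link}. Restriction to $D$ gives a map $\Lk(W,D)\to\Pi U$. The cohomology of the link is $H^*(D;i^*Rj_*\FF_l)$, so
\begin{equation}\label{eq:link}
H^*(\Pi U,\Lk(W,D))=H^*(W;j_!\FF_l).
\end{equation}
The pair is functorial for maps $W'\to W$, with $D'$ the preimage of $D$. The link does not change if $W$ is replaced by an open neighbourhood of $D$.

\begin{definition}
Choose a compactification $X\subset\overline X$, possibly singular, and put $D=\overline X-X$. The \textbf{boundary} of $X$ is $\partial X=\Lk(\overline X,D)$.
\end{definition}

By \eqref{eq:link}, $H^*(\Pi X,\partial X)=H^*_c(X)$. Compactifications form a cofiltered category, and the transition maps induce isomorphisms on this cohomology. So the pair $(\Pi X,\partial X)$ is canonically independent of $\overline X$. By \'etale Poincar\'e duality, it is a Poincar\'e pair of dimension $2d$.

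Let $\Delta\subset X\times X$ be the diagonal, and put $\Lambda=\Lk(\overline X\times X,D\times X)$.

\begin{lemma}\label{lem:link}
The two projections give an equivalence of pairs
\[
(\Pi(X\times X),\Lambda)\longrightarrow(\Pi X\times\Pi X,\ \partial X\times\Pi X).
\]
The map $\Lambda\to\Pi(X\times X)$ lifts canonically to $\Pi(X\times X-\Delta)$.
\end{lemma}

\begin{proof}
The K\"unneth formula gives $H^*(X\times X)=H^*(X)\otimes H^*(X)$. By \eqref{eq:link} and proper base change along $\overline X\times X\to X$, the relative cohomology of the source is $H^*_c(X)\otimes H^*(X)$. The five lemma now gives the first claim.

As the graph of $X\to\overline X$, the diagonal is closed in $\overline X\times X$. It does not meet $D\times X$. So $\Lambda$ is also the link of $D\times X$ in $\overline X\times X-\Delta$, which gives the lifting.
\end{proof}

\subsection{$l$-adic Atiyah Duality}\;

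Pull $f_d(k,\zeta)$ back to a Thom datum $(\eta,u)$ on the tangent bundle $T_X$. Since $\Pi T_X\simeq\Pi X$, we regard $\eta$ as a map $\Pi X\to BU$. Put $\nu=J\eta$.

Let $\mathcal D\to X\times X\times\Aff^1$ be the deformation to the normal bundle of $\Delta$. It is smooth and contains $\Delta\times\Aff^1$ as a smooth closed subscheme. The fibres of this pair over $1$ and $0$ are $(X\times X,\Delta)$ and $T_X$ with its zero section, and both meet $\Delta\times\Aff^1$ transversally. By purity and homotopy invariance, the inclusions
\[
(X\times X,\,X\times X-\Delta)\longrightarrow(\mathcal D,\,\mathcal D-\Delta\times\Aff^1)\longleftarrow(T_X,T_X^\circ)
\]
are isomorphisms on relative cohomology. Pull $\nu$ back to $\mathcal D$ along the projection to the first factor $X$. By Lemma \ref{lem:thom}(1), both inclusions induce equivalences of Thom spectra. Together with Lemmas \ref{lem:thom}(2) and \ref{lem:link}, this defines a pairing
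\begin{equation}\label{eq:pairing}
\begin{aligned}
M(X,\partial X;\nu)\wedge M(X;0)&\simeq M(X\times X,\Lambda;\mathrm{pr}_1^*\nu)\\
&\longrightarrow M(X\times X,X\times X-\Delta;\mathrm{pr}_1^*\nu)\\
&\simeq M(T_X,T_X^\circ;\nu)\xrightarrow{\ u\ }S^{2d}.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:atiyah}
The pairing \eqref{eq:pairing} is a duality.
\end{proposition}

\begin{proof}
Both factors have finite total homology, so it suffices to check this on cohomology. The generator of $H^{2d}(S^{2d})$ pulls back to a class $\delta\in H^*_c(X)\otimes H^*(X)$ of degree $2d$. It is the image of a generator of $H^{2d}_\Delta(X\times X)$. We must show that $\delta$ is a nondegenerate tensor.

Let $t:H^{2d}_c(X)\to\FF_l$ be an isomorphism, extended by zero to the other degrees. Restricting $\delta$ to $X\times\{y\}$ gives a nonzero multiple of the class of the point $y$. So $\epsilon=(t\otimes1)(\delta)\in H^0(X)$ is nonzero. Since $\delta$ is supported on $\Delta$, we have $(x\otimes1)\delta=(1\otimes x)\delta$ for all $x\in H^*(X)$. Hence
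\[
(t\otimes1)\big((x\otimes1)\delta\big)=\pm\epsilon x .
\]
Thus contraction with $\delta$ maps $H^*_c(X)^\vee$ onto $H^*(X)$. The two spaces have the same dimension, so $\delta$ is nondegenerate.
\end{proof}

\subsection{Proof of Theorem \ref{thm:existence}}\;

By Proposition \ref{prop:atiyah}, $\pi_{2d}M(X,\partial X;\nu)\cong[M(X;0),S^0]$. Let $c$ correspond to the augmentation $M(X;0)\to S^0$ induced by $\Pi X\to *$. Its Hurewicz image corresponds to $1\in H^0(X)$, so it is nonzero. Define
\[
s(X,\zeta)=(\eta,c).
\]
A homotopy of $(\eta,u)$ induces a homotopy of $(\eta,c)$, and rescaling $u$ rescales $c$. A map of compactifications induces an equivalence at each step of \eqref{eq:pairing}. So $s(X,\zeta)$ is well defined. Its Chern classes are given by Theorem \ref{thm:universal}.

(1) Every map in \eqref{eq:pairing} commutes with base change, and so does $f_d(k,\zeta)$ by Theorem \ref{thm:universal}(1).

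(2) Carry out the construction over $R$, using $\mathcal X\times_R\mathcal X$, the relative tangent bundle and $f_d(R,\zeta)$. There is no boundary, and purity holds for smooth pairs over $R$. By smooth and proper base change, both geometric fibres map to $\Pi\mathcal X$ by equivalences. The same holds for $\mathcal X\times_R\mathcal X$. So the pairing \eqref{eq:pairing} is defined over $R$, and it restricts to the pairings of the two fibres. The classes $c$ therefore correspond.

(3) By the comparison theorem and Theorem \ref{thm:universal}(2), the pairing \eqref{eq:pairing} is the completion of the same construction on complex points, made with the tautological datum. Choose a tubular neighbourhood of $\Delta\times\CC$ in $\mathcal D(\CC)$. It shows that the equivalence given by $\mathcal D$ is the one given by a tubular neighbourhood of the diagonal. So \eqref{eq:pairing} is the classical Atiyah duality pairing. Under that pairing the augmentation is dual to the Pontryagin--Thom collapse \cite{At61,DP80}. \qed

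\begin{remark}
Restricting $\eta$ and taking the boundary of $c$ makes each component of $\partial X$ a closed unitary formal manifold of dimension $2d-1$.
\end{remark}

\section{Formal Manifold Structures and Galois Symmetry}

For $\sigma\in\Aut(k)$, put $X^\sigma=X\otimes_{k,\sigma}k$, and write $\sigma$ also for the projection $X^\sigma\to X$. The character $\chi$ is defined by $\sigma\zeta=\chi(\sigma)\zeta$.

\begin{theorem}\label{thm:galois}
There are actions of $\ZZ_l^\times$ on $\bS_U$ and $\bS_{TOP}$ of every Poincar\'e pair, natural under equivalences, with the following properties.
\begin{enumerate}
\item For every smooth variety $X$ and every $a\in\ZZ_l^\times$, we have $s(X,a^{-1}\zeta)=a\cdot s(X,\zeta)$.
\item For every equivalence $h:(\Pi X,\partial X)\to(Y,\partial Y)$ and every $\sigma\in\Aut(k)$,
\[
(h\circ\sigma)_*s(X^\sigma,\zeta)=\chi(\sigma)\cdot h_*s(X,\zeta).
\]
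\item The map $\bS_U\to\bS_{TOP}$ is equivariant.
\end{enumerate}
\end{theorem}

Item (2) applies in particular to the $k$-algebraic elements of \cite{HZ25}, for which $h$ is induced by a morphism of schemes.

\subsection{Unitary Structures}\;

A class $x\in[BU,G/U]$ defines a self-map $\Psi_x:\eta\mapsto\eta+x(\eta)$ of $BU$ over $BSG$. It acts on Thom data and on unitary structures, by changing $\eta$ and keeping $u$ or $c$. This action commutes with pullback and with transport along chains. Composition is given by $\Psi_y\Psi_x=\Psi_{x+y\circ\Psi_x}$.

Identify $BU$ with the colimit of the $BU(r)$ by means of the stable bundles $-\cV_r$. Under \eqref{eq:thomdata}, $\Psi_xf_r(\CC,\zeta_0)$ is then the restriction of $x$ to $BU(r)$.

\begin{lemma}\label{lem:psi}
For each $a\in\ZZ_l^\times$ there is a unique $x_a\in[BU,G/U]$ such that $\Psi^a=\Psi_{x_a}$ satisfies
\[
\Psi^af_r(R,\zeta)=f_r(R,a^{-1}\zeta)\qquad\text{for all }r,R,\zeta.
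\]
Moreover $x_1=0$, $x_{ab}=x_a+x_b\circ\Psi^a$, and $\Psi^a$ induces $\psi^a_H$ on $H^*(BU;\ZZ_l)$.
\end{lemma}

\begin{proof}
Let $x_{a,r}\in[BU(r),G/U]$ be the class of $f_r(\CC,a^{-1}\zeta_0)$. It is the transport of the tautological datum by an automorphism $g$ of $\CC$, which we may choose independently of $r$.

We claim that $x_{a,r+1}$ restricts to $x_{a,r}$. The pullback of $\cV_{r+1}$ to $BGL_r$ is $\cV_r\times\Aff^1$. The complement of its zero section is the union of $\cV_r^\circ\times\Aff^1$ and $\cV_r\times\Gm$. Mayer--Vietoris and Lemma \ref{lem:thom}(2) give
\[
M\big(\cV_r\times\Aff^1,(\cV_r\times\Aff^1)^\circ;\xi\big)\simeq M(\cV_r,\cV_r^\circ;\xi)\wedge M(\Aff^1,\Gm;0).
\]
This equivalence is induced by inclusions and projections defined over $\ZZ$, so it commutes with $g$. The last factor is $S^2$, on which $g$ acts by a unit. Hence the bijection $\Th(\cV_r)\to\Th(\cV_r\times\Aff^1)$ given by $u\mapsto u\wedge\mathrm{id}$ commutes with $g$. Under \eqref{eq:thomdata} this bijection is the identity, and the claim follows.

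The groups $[BU(r),\Omega(G/U)]$ are profinite, so their $\varprojlim^1$ vanishes. Thus the $x_{a,r}$ come from a unique $x_a$. The required equality holds for $(\CC,\zeta_0)$ by construction. It holds in general because a chain from $(\CC,\zeta_0)$ to $(R,\zeta)$ also carries $a^{-1}\zeta_0$ to $a^{-1}\zeta$. The formulas for $x_1$ and $x_{ab}$ follow from uniqueness. By Theorem \ref{thm:universal}, $\Psi^a$ multiplies $c_i$ by $a^i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:galois}(1) and (2)]
Put $a\cdot(\eta,c)=(\Psi^a\eta,c)$. This is an action by Lemma \ref{lem:psi}. The class $c$ of $s(X,\zeta)$ was constructed from $J\eta$ and $u$ alone, and $\Psi^a$ changes neither. So (1) follows from Lemma \ref{lem:psi}. Applying Theorem \ref{thm:existence}(1) to $\sigma:k\to k$ gives
\[
\sigma_*s(X^\sigma,\zeta)=s(X,\chi(\sigma)^{-1}\zeta)=\chi(\sigma)\cdot s(X,\zeta).
\]
Now apply $h_*$ to obtain (2).
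\end{proof}

\begin{corollary}\label{cor:diffeo}
Let $X$ be a simply-connected smooth proper complex variety of dimension $d\geq3$, and let $\sigma\in\Aut(\CC)$ fix all roots of unity. Suppose that a homotopy equivalence $h:X^\sigma(\CC)\to X(\CC)$ induces $\sigma:\Pi X^\sigma\to\Pi X$ for every $l$. Then $h$ is homotopic to a diffeomorphism.
\end{corollary}

\begin{proof}
The smooth normal invariant of $h$ lies in a finitely generated abelian group. Its $l$-completion is the difference of $\sigma_*s(X^\sigma,\zeta_0)$ and $s(X,\zeta_0)$ in $\bS_O$, which is zero for every $l$. So the normal invariant vanishes. Since $L_{2d+1}(\ZZ)=0$, the surgery exact sequence \cite[Chapter 10]{Wa70} finishes the proof.
\end{proof}

\subsection{Topological Structures}\;

The action on $\bS_{TOP}$ is that of \cite{Su05,Hu23,HZ25}. We put it in universal form, using the following description of $G/TOP$. Here $\eta$ is a map to $BSTOP$, and $x,y$ are maps to $G/TOP$.

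\begin{fact}\label{fact:gtop}
\begin{enumerate}
\item \textup{(\cite[Chapter 6]{Su05}, \cite[Chapters 4, 5]{MM79}.)} Let $l$ be odd. Topological bundles have a natural $l$-adic $KO$-orientation $\Theta$. Its Pontryagin character is the Thom class times a rational characteristic class $\cL$ with components in degrees $4i$. There is an equivalence of $H$-spaces $e:G/TOP\to BSO^\otimes$ such that $\Theta(\eta+x)=e(x)\Theta(\eta)$.
\item \textup{(\cite[\S8]{MS74}, \cite{BMM73}.)} Let $l=2$. There are classes $\cL=1+\sum_{i>0}\cL_i$, with $\cL_i\in H^{4i}(BSTOP;\ZZ_2)$, and
\[
\lambda\in\prod_{i>0}H^{4i}(G/TOP;\ZZ_2),\qquad\kappa\in\prod_{i>0}H^{4i-2}(G/TOP;\FF_2),
\]
such that $(\lambda,\kappa)$ is an equivalence from $G/TOP$ to a product of Eilenberg--Mac\,Lane spaces. The class $\kappa$ is additive, and
\[
\cL(\eta+x)=(1+8\lambda(x))\cL(\eta),\qquad\lambda(x+y)=\lambda(x)+\lambda(y)+8\lambda(x)\lambda(y).
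\]
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Theorem \ref{thm:galois}(3)]
We construct classes $y_a\in[BSTOP,G/TOP]$ with two properties. Writing $\Phi^a(\eta)=\eta+y_a(\eta)$, they are:
\begin{enumerate}
\item[(i)] $y_1=0$ and $y_{ab}=y_a+y_b\circ\Phi^a$;
\item[(ii)] the restriction of $y_a$ to $BU$ is the image of $x_a$.
\end{enumerate}
Then $a\cdot(\eta,c)=(\Phi^a\eta,c)$ is an action by (i), and $\bS_U\to\bS_{TOP}$ is equivariant by (ii).

Let $l$ be odd. Define $y_a$ by $e(y_a)=\psi^a\Theta/\Theta$, where $\psi^a$ is the Adams operation. Then $\Phi^a$ replaces $\Theta$ by $\psi^a\Theta$, which gives (i). On $BU$, both $e(y_a)$ and $e(x_a)$ have Pontryagin character $\psi^a_H\cL/\cL$; for $x_a$ this uses Lemma \ref{lem:psi}. The Pontryagin character is injective on the $l$-adic $KO$-theory of $BU$, which gives (ii).

Let $l=2$. Since $a^2\equiv1\pmod 8$, we can put $D_a\cL=\sum_i\frac{a^{2i}-1}{8}\cL_i$. Since $H^*(BU)=\FF_2[w_2,w_4,\dots]$, the class $\kappa(x_a)$ is given by a unique series $\kappa_a$ in the even Stiefel--Whitney classes. These classes are defined on $BSG$. Define $y_a$ by
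\[
\lambda(y_a)=\cL^{-1}D_a\cL,\qquad\kappa(y_a)=\kappa_a .
\]
Then $(\Phi^a)^*\cL=\psi_H^a\cL$, and therefore
\[
\lambda(y_a+y_b\circ\Phi^a)=\cL^{-1}\big(D_a\cL+\psi^a_HD_b\cL\big)=\cL^{-1}D_{ab}\cL .
\]
The map $\Psi^a$ is the identity on $H^*(BU)$, so Lemma \ref{lem:psi} gives $\kappa_{ab}=\kappa_a+\kappa_b$. The map $\Phi^a$ fixes Stiefel--Whitney classes. This proves (i).

For (ii), the classes $\kappa$ agree by definition. On $BU$ we have $1+8\lambda(x_a)=\psi^a_H\cL/\cL=1+8\lambda(y_a)$, and $H^*(BU;\ZZ_2)$ is torsion free.
\end{proof}

\begin{remark}
Fix a structure with classes $\Theta_Y$ or $\cL_Y$, and use it to identify $\bS_{TOP}$ with $[Y,G/TOP]$. The action is then $e\mapsto\psi^ae\cdot\psi^a\Theta_Y/\Theta_Y$ for odd $l$. For $l=2$ it is
\[
(\lambda,\kappa)\longmapsto\Big(\cL_Y^{-1}\big(D_a\cL_Y+\psi^a_H(\cL_Y\lambda)\big),\ \kappa+\kappa_a\Big).
\]
These are the formulas of \cite[\S4.2]{HZ25}, with $x_a$ as the solution of the Adams conjecture.
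\end{remark}

\section{Closed Manifolds in an $l$-adic Homotopy Type}

In this section $X$ is smooth and proper of dimension $d$, with trivial pro-$l$ fundamental group. An \emph{$l$-local lifting} of $\Pi X$ is a simply-connected $l$-local space of finite type whose completion is $\Pi X$. A \emph{$\QQ$-form} of $H^*(X;\QQ_l)$ is a graded $\QQ$-subalgebra $A$ with $A\otimes\QQ_l=H^*(X;\QQ_l)$.

\begin{fact}[{\cite[Theorem 0.1]{HZ25}}, \cite{HW26}]\label{fact:lifting}
The homotopy groups of $\Pi X$ are finitely generated $\ZZ_l$-modules. The following are equivalent: $\Pi X$ admits an $l$-local lifting; $\Pi X$ is the completion of a simply-connected finite complex; $H^*(X;\QQ_l)$ has a $\QQ$-form.
\end{fact}

\begin{theorem}\label{thm:realization}
\begin{enumerate}
\item If $d$ is odd, then $\Pi X$ is the completion of a closed simply-connected topological manifold if and only if it admits an $l$-local lifting. For odd $l$ the manifold can be taken smooth.
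\item If $d=2$, then $\Pi X$ is the completion of a closed simply-connected topological $4$-manifold.
\item Let $p$ be odd and let $d\geq4$ be even. There is a simply-connected smooth projective $X$ of dimension $d$ over $\overline\FF_p$ such that, for all $l\neq p$, the ring $H^*(X;\QQ_l)$ has a $\QQ$-form but is not the cohomology ring of a closed oriented manifold.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:realization}(1)}\;

Necessity is clear, and $X=\PP^1$ if $d=1$. So let $d\geq3$, and let $\Pi X=\widehat Z$ with $Z$ a simply-connected finite complex. Then $Z$ satisfies Poincar\'e duality over $\ZZ_{(l)}$.

Write $s(X,\zeta)=(\eta,c)$, so that $\eta\in\widetilde K(Z)\otimes\ZZ_l$. The homomorphism $J$ takes values in a finite $l$-group. Hence there is a genuine stable complex bundle $\eta_0$ on $Z$ with $J\eta_0\simeq J\eta$. The $2d$-th homotopy group of the uncompleted Thom spectrum of $\eta_0$ contains a class with nonzero mod-$l$ Hurewicz image, because its tensor product with $\ZZ_l$ contains $c$. Transversality gives a normal map $f:N\to Z$ of degree prime to $l$, with $N$ closed and smooth.

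We now do surgery with coefficients in $\ZZ_{(l)}$ (compare \cite{TW79} and \cite[Chapters 1, 5]{Wa70}). First make $f$ $d$-connected, and put $K=\pi_{d+1}(f)=H_{d+1}(f;\ZZ)$. The degree is a unit in $\ZZ_{(l)}$, so duality applies. It shows that $K_{(l)}$ is the only nonzero relative homology group of $f$ over $\ZZ_{(l)}$. It also shows that $K_{(l)}$ is a free summand of $H_d(N;\ZZ_{(l)})$ on which the intersection form is unimodular. This form is alternating, and self-intersection gives a quadratic refinement $\mu:K\to\ZZ/2$.

If $l=2$ and $\mu$ has Arf invariant one, take the connected sum with the Kervaire manifold, mapped to a point. That manifold is smooth and parallelizable away from one point, which the surgeries will avoid.

We can now choose $a_1,\dots,a_g\in K$ that form a basis of a Lagrangian summand of $K_{(l)}$ and satisfy $\mu(a_i)=0$. For odd $l$, the last condition is achieved by doubling. Since $2d\geq6$, the $a_i$ are represented by disjoint framed embedded spheres. Surgery on them kills $K_{(l)}$ and leaves the other $\ZZ_{(l)}$-homology groups unchanged. We obtain a closed simply-connected manifold with a $\ZZ_{(l)}$-homology equivalence to $Z$. It is smooth if $l$ is odd. \qed

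\subsection{Proof of Theorem \ref{thm:realization}(2)}\;

We may assume that $k$ is algebraically closed. Tate twists are trivialized by $\zeta$.

\begin{lemma}\label{lem:disc}
Let $X$ be a smooth projective surface with $b_1=0$. The determinant of the cup product on $H^2(X;\QQ_l)$ is $\pm1$ modulo squares.
\end{lemma}

\begin{proof}
Choose a Lefschetz pencil $f:\widetilde X\to\PP^1$ with fibres of positive genus. Blowing up changes the determinant only by a sign. Let $j:U\to\PP^1$ be the locus over which $f$ is smooth, and let $V=j^*R^1f_*\QQ_l$, a symplectic local system. The class $F$ of a fibre is nonzero and $b_1=0$, so the Leray spectral sequence shows that $R^1f_*\QQ_l$ has no global sections. In particular it is not constant.

By \cite[\S\S4, 5]{De74}, the vanishing cycles $\delta_i$ are then all nonzero, $R^1f_*\QQ_l=j_*V$, and the other direct images are constant. Moreover $V$ is tame, with local monodromies $v\mapsto v\pm\langle v,\delta_i\rangle\delta_i$. So, with its cup product up to sign,
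\[
F^\perp/F=P:=\mathrm{im}\big(H^1_c(U;V)\to H^1(U;V)\big).
\]
It suffices to treat $P$.

A tame local system lifts to characteristic zero together with $U$, with the same local monodromies, cohomology and cup products \cite[XIII]{SGA1}, \cite[XIII, \S2.1]{SGA7}. So we may replace $U$ by a compact surface $\Sigma$, a sphere with discs removed. As $V$ has no invariants, the cohomology sequence with coefficients in $V$ is
\[
\mathcal H:\quad0\to H^0(\partial\Sigma)\to H^1(\Sigma,\partial\Sigma)\to H^1(\Sigma)\to H^1(\partial\Sigma)\to0 .
\]

We compute Reidemeister torsions modulo signs and squares, using symplectic bases of the stalks of $V$. On the $i$-th boundary circle take a symplectic basis $\delta_i,\delta_i',\dots$ with $\langle\delta_i,\delta_i'\rangle=1$. Its members other than $\delta_i'$ form a basis of $H^0$ of that circle. Extend the resulting basis of $H^0(\partial\Sigma)$ to a basis of $H^1(\Sigma,\partial\Sigma)$. Give $H^1(\partial\Sigma)$ and $H^1(\Sigma)$ the dual bases.

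The monodromy minus the identity sends $\delta_i'$ to $\pm\delta_i$, so $\tau(\partial\Sigma)=1$. The torsion $\tau(\mathcal H)$ is the determinant of the form on $P$. Dual cell decompositions give $\tau(\Sigma)=\tau(\Sigma,\partial\Sigma)$ \cite{Mi62}. The product formula \cite[Theorem 3.2]{Mi66} reads
\[
\tau(\Sigma)=\tau(\Sigma,\partial\Sigma)\,\tau(\partial\Sigma)\,\tau(\mathcal H).
\]
Hence $\tau(\mathcal H)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realization}(2)]
A smooth proper surface is projective. Here $H^1(X)=H^3(X)=0$, so $H^2(X;\ZZ_l)$ is a unimodular lattice, say of rank $b$. Its determinant is $\pm1$ modulo squares by Lemma \ref{lem:disc}. We claim that it is $L\otimes\ZZ_l$ for a unimodular lattice $L$ over $\ZZ$. We use the classification in \cite[Chapter 15]{CS99}.

For odd $l$, rank and determinant classify, and $L=\langle1,\dots,1,\pm1\rangle$ works. For $l=2$, an even lattice of determinant $\pm1$ is hyperbolic. An odd one is diagonal, and it is classified by its rank, its determinant, and the sum of the diagonal entries modulo $8$. Rank and determinant fix this sum modulo $4$. For $b\geq3$, the lattices $\langle1\rangle^{b-s}\oplus\langle-1\rangle^s$ with $0\leq s\leq3$ therefore give all four possibilities. For $b\leq2$ they suffice as well, since $\langle u,-u\rangle$ has diagonal sum $0$. This proves the claim.

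Let $W$ be a wedge of $b$ two-spheres, mapped to $\Pi X$ by the basis of $\pi_2$ dual to a basis of $L$. By the relative Hurewicz theorem, $\Pi X$ is obtained from $\widehat W$ by attaching one $4$-cell along some $\phi\in\pi_3(W)\otimes\ZZ_l$. The coordinates of $\phi$ in terms of Hopf maps and Whitehead products are the entries of the cup product matrix \cite[V, \S1]{MH73}. With the cell normalized by the trace map, they are the entries of the matrix of $L$. So $\Pi X$ is the completion of the complex $W\cup e^4$ with form $L$. By Freedman's theorem \cite{Fr82}, this complex is homotopy equivalent to a closed topological manifold.
\end{proof}

\subsection{Proof of Theorem \ref{thm:realization}(3)}\;

Let $E$ be a supersingular elliptic curve over $\overline\FF_p$, and let $S$ be the Kummer surface of $E\times E$. Put $Q=\NS(S)\otimes\QQ$, with its intersection form. It is the orthogonal sum of $\langle-2\rangle^{16}$, a hyperbolic plane, and a scalar multiple of the degree form on $\End(E)\otimes\QQ$. So it has rank $22$, and $Q\otimes\QQ_l=H^2(S;\QQ_l)$.

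\begin{lemma}\label{lem:witt}
No nonzero scalar multiple of $Q$ is Witt equivalent over $\QQ$ to a unimodular lattice over $\ZZ$.
\end{lemma}

\begin{proof}
Work over $\QQ_p$, with $p$ odd. Every scalar multiple of $\langle-2\rangle^{16}$ is hyperbolic. The degree form is the norm form of a quaternion algebra ramified at $p$, so it is anisotropic. Thus every multiple of $Q$ has anisotropic part of dimension $4$. For a unimodular $\ZZ_p$-lattice this dimension is at most $2$.
\end{proof}

Let $\Gamma_1,\dots,\Gamma_{28}\subset S$ be the following smooth rational curves:
\begin{itemize}
\item the $16$ exceptional curves;
\item the images of the $8$ curves $E\times\{a\}$ and $\{a\}\times E$, with $a\in E[2]$;
\item the images of the graphs of $4$ endomorphisms that form a basis of $\End(E)\otimes\QQ$.
\end{itemize}
They span $Q$, and their union is connected. They are distinct $(-2)$-curves, so no two of their classes are proportional.

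Write $d=2m+2$ with $m\geq1$. In $S\times\PP^{2m}$, choose disjoint curves $C_i$ of the form $\Gamma_j\times\{\text{point}\}$, using $\Gamma_j$ exactly $j$ times. Let $X$ be the blow-up along all the $C_i$. It is smooth, projective and simply-connected.

Put $\Omega=\overline\QQ_l$ and $V=H^2(S;\Omega)$. Let $\omega\in H^4(S;\Omega)$ be the class of a point, $h$ the hyperplane class, and $e_i$ the class of the $i$-th exceptional divisor. By the K\"unneth and blow-up formulas, the $\QQ$-algebra generated by $Q$, $h$ and the $e_i$ is a $\QQ$-form of $H^*(X;\QQ_l)$. These formulas also give
\[
H^2(X;\Omega)=V\oplus\Omega h\oplus\bigoplus_i\Omega e_i,\qquad
H^4(X;\Omega)=\Omega\omega\oplus Vh\oplus\Omega h^2\oplus\bigoplus_i(\Omega f_i\oplus\Omega e_i^2).
\]
The products, for $v,v'\in V$ and $i\neq i'$, are
\[
vv'=(v\cdot v')\,\omega,\qquad ve_i=(v\cdot C_i)f_i,\qquad he_i=e_ie_{i'}=0 .
\]

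By Lemma \ref{lem:witt}, the next lemma completes the proof. Indeed, the rational cohomology of a closed oriented manifold would be a $\QQ$-form whose middle pairing comes from a unimodular lattice.

\begin{lemma}
Let $A$ be any $\QQ$-form of $H^*(X;\QQ_l)$, and let $\int:A^{2d}\to\QQ$ be any isomorphism. The pairing on $A^d$ is Witt equivalent to a scalar multiple of $Q$.
\end{lemma}

\begin{proof}
The group $\Aut(\Omega)$ acts on $A\otimes\Omega=H^*(X;\Omega)$ by semilinear ring automorphisms. A subspace is defined over $A$ exactly when it is stable. Consider a general class $z=v+th+\sum y_ie_i$ of degree $2$.

First, the products above show that $z^2=0$ if and only if $t=0$, all $y_i=0$, and $v\cdot v=0$. These classes span $V$, so $V$ is stable.

Next, consider the rank of multiplication by $z$ from $H^2$ to $H^4$.
\begin{itemize}
\item If $t\neq0$, the rank is at least $22$.
\item If $t=0$ and $v\neq0$, choose $v'$ and $i$ with $v\cdot v'\neq0$ and $v\cdot C_i\neq0$. Then $zv'$, $zh$ and $ze_i$ are independent.
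\item If $t=0$, $v=0$ and $y_iy_{i'}\neq0$ for some $i\neq i'$, choose $v'$ with $v'\cdot C_i\neq0$. Then $zv'$, $ze_i$ and $ze_{i'}$ are independent.
\item If $z=e_i$, the rank is $2$.
\end{itemize}
So the locus of rank at most $2$ is the union of the lines $\Omega e_i$, and $\Aut(\Omega)$ permutes these lines. Their common annihilator in $H^2$ is $\Omega h$, because the $C_i$ span $Q$. Hence $\Omega h$ is stable. Choose a generator $\tilde h\in A$ of this line.

On $V_A=V\cap A$, the form $q(v,v')=\int vv'\tilde h^{2m}$ is rational. It equals $\mu\,(v\cdot v')$ for some $\mu\in\Omega^\times$. The annihilator of $e_i$ in $V$ is $C_i^\perp$, and the hyperplane $\Gamma_j^\perp$ occurs in this way for exactly $j$ indices $i$. So each $\Gamma_j^\perp$ is stable, and so is its orthogonal line $\Omega\Gamma_j$.

Choose $\lambda_j\in\Omega^\times$ with $\lambda_j\Gamma_j\in V_A$. The numbers $\mu\lambda_j\lambda_{j'}(\Gamma_j\cdot\Gamma_{j'})$ are rational. Since $\Gamma_j^2=-2$, it follows that $\mu\lambda_j^2\in\QQ$, and that $\lambda_j/\lambda_{j'}\in\QQ$ whenever $\Gamma_j$ meets $\Gamma_{j'}$. By connectedness, $V_A=\lambda_1Q$. So $q$ is isometric to $Q$ scaled by the rational number $\mu\lambda_1^2$.

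Finally, $H^d(X;\Omega)$ is the direct sum of $h^mV$ and of the lines spanned by $h^{m+1}$, $h^{m-1}\omega$, $e_i^{m+1}$ and $e_i^{m-1}f_i$. The subspace
\[
I=\Omega h^{m+1}+\sum_ie_i^mV
\]
is stable, isotropic, and orthogonal to $h^mV$. Counting dimensions gives $I^\perp=I\oplus h^mV$. So the pairing on $A^d$ is Witt equivalent to its restriction to $\tilde h^mV_A$, which is $q$.
\end{proof}

\end{document}
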